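# Exact three-body bound states in the continuum in the anyon-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

The anyon-Hubbard model (AHM) describes one-dimensional lattice particles with a tunable statistical angle $\theta$. It has exact two-body bound states in the continuum (BICs). For three particles, recent work found long-lived resonances and argued that true BICs are impossible. Here we construct exact, exponentially localized three-body eigenstates inside the continuum of three free particles. In the constrained version of the model that describes current optical-lattice experiments, they exist for every $\theta\neq0$ at a suitable on-site interaction $U$. At $\theta\approx0.44\pi$ this interaction vanishes, so the binding is purely kinematic. In the unconstrained AHM they exist for all sufficiently small $\theta$, with $U\simeq\pm2J\theta$, and for all $\theta$ near $2\pi/3$. As $\theta\to0$, their speed tends to the maximal single-particle speed $2J$.

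## I. Introduction

Exchange statistics between those of bosons and fermions can be engineered in one dimension through density-dependent tunneling phases. The standard lattice example is the AHM [1,2], which has been realized for two atoms with a three-tone drive [3–5]. Its phases bind pairs even without on-site interactions [3,6]. At one value of the total quasimomentum the doubly occupied state decouples completely, and it can then form a two-body BIC [7,8].

Tesfaye *et al.* [7] extended this picture to three and four particles. They found bound states outside the scattering continua, and strongly localized three-body resonances inside them. They argued that the latter can never become true BICs, because any finite set of relative configurations has a neighbor that is reached by a single tunneling process. The argument uses only the connectivity of the configuration space, not the values of $U$ or $\theta$.

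This argument excludes eigenstates of finite support, but not those with exponential tails. We show that BICs of the second kind exist, both in the AHM and in its experimentally constrained version. All proofs are analytic, and decimals are evaluations of the formulas given.

Our construction builds on several earlier ideas. The Bethe ansatz for lattice bosons is known to fail at triple occupancy [9]. Bibikov canceled such failures in a spin chain by superposing Bethe waves of equal energy and momentum [10]. Zhang, Braak and Kollar found a Bethe-form BIC of two particles at an impurity [11]. BICs of more particles have been studied with impurities or modulated interactions [12,13], and numerically in a three-body model in continuous space [14]. To our knowledge, no exact three-anyon BIC of the AHM has been obtained before.

## II. Three-particle problem

We set $J=1$ and $\omega=e^{i\theta}$. On the infinite chain,

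$$
H=-\sum_j\big(b^\dagger_{j+1}\omega^{-n_{j+1}}b_j+\text{h.c.}\big)+\frac U2\sum_j n_j(n_j-1).\tag{1}
$$

We call this the *full* model. Label a Fock state by positions $x_1\le x_2\le x_3$ and write its amplitude as $\phi(x)/\sqrt{\prod_j n_j!}$. With $\lambda=-E$, the Schrödinger equation reads

$$
\Big[\lambda+\frac U2\sum_j n_j(n_j-1)\Big]\phi(x)=\sum_j n_j\Big[\omega^{1-n_j}\phi(x_{j\to j-1})+\omega^{n_{j+1}}\phi(x_{j\to j+1})\Big].\tag{2}
$$

Here $x_{j\to j\pm1}$ is obtained by moving one particle from site $j$ to $j\pm1$. In the *experimentally constrained* model of Ref. [7], triple occupancy is removed and the process $|21\rangle\leftrightarrow|12\rangle$ carries no phase.

At total quasimomentum $Q$, a translation by one site multiplies $\phi$ by $e^{iQ}$. The problem then lives on the quadrant of relative distances $m=x_2-x_1\ge0$ and $l=x_3-x_2\ge0$. Wave packets far from both edges of the quadrant move freely. They produce the type-I continuum [7],

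$$
-6\cos\frac Q3\le E\le6\cos\frac{\pi-|Q|}{3},\qquad |Q|\le\pi,\tag{3}
$$

which always contains $[-3,3]$. By a *three-body BIC* we mean a nonzero solution that is square summable in $(m,l)$ and whose energy lies strictly inside (3).

Two transformations map BICs to BICs in both models. Complex conjugation sends $(\theta,Q)$ to $(-\theta,-Q)$. Multiplication by $(-1)^{x_1+x_2+x_3}$ sends $(U,E,Q)$ to $(-U,-E,Q+\pi)$. Either sign of $\theta$ and of $U$ is therefore available.

## III. Three-body bound states in the continuum

All of the following states decay exponentially in $m$ and $l$.

**Result 1.** For every $\theta\notin2\pi\mathbb Z$, the constrained model has a three-body BIC at some real $U$ and $Q$. It has one at $U=0$ for an angle $\theta_*\approx0.44\pi$, with $Q\approx0.55\pi$ and $E\approx-2.54$.

**Result 2.** For every $\theta$ in an open interval containing $2\pi/3$, the full model has a three-body BIC at some real $U$ and $Q$.

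**Result 3.** For every sufficiently small $\theta>0$, the full model has a three-body BIC with

$$
U=-2\theta+O(\theta^{4/3}),\quad Q=-\frac\pi2-(2\theta)^{1/3}+O(\theta^{2/3}),\quad E=-2(2\theta)^{1/3}+O(\theta^{2/3}).\tag{4}
$$

Its mean center-of-mass velocity is $2+O(\theta^{1/3})$.

## IV. Explanation of the bound-state solutions

### A. Binding mechanism

For two particles the relative space is a half line. All bulk solutions inside the band oscillate, so a BIC must have finite support. For three particles the bulk equation also has decaying solutions at energies inside the band. In a periodic lattice with a *finite* defect, embedded eigenfunctions still have finite support if the Fermi surface is irreducible [15]. That theorem does not apply here, because the edges $m=0$ and $l=0$ are infinite.

Consider the Bethe string

$$
\Phi(x)=z_1^{x_1}z_2^{x_2}z_3^{x_3}\times
\begin{cases}1,&x_1<x_2<x_3,\\ a,&x_1=x_2<x_3,\\ b,&x_1<x_2=x_3,\\ c,&x_1=x_2=x_3.\end{cases}\tag{5}
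$$

With $p=z_1z_2$ and $r=z_2z_3$, take

$$
a=\frac{1+p}{1+\omega p},\qquad b=\frac{1+r}{1+\omega r},\qquad \lambda=\sum_j(z_j+z_j^{-1}),\qquad e^{iQ}=z_1z_2z_3 .\tag{6}
$$

For real $Q$, the string decays as $|z_1|^{-m}|z_3|^{l}$ whenever $|z_1|>1>|z_3|$.

Equation (2) holds at every configuration with three distinct positions. Indeed, adjacent particles add to the free equation only multiples of $a(1+\omega p)-(1+p)$ and $b(1+\omega r)-(1+r)$, which vanish.

At a doubly occupied site with the third particle at distance at least two, Eq. (2) reduces to the pair equations

$$
(\lambda_{12}+U)\,a=2\Big(z_2+\frac1{\omega z_1}\Big),\qquad(\lambda_{23}+U)\,b=2\Big(z_3+\frac1{\omega z_2}\Big),\tag{7}
$$

where $\lambda_{ij}=z_i+z_i^{-1}+z_j+z_j^{-1}$.

Up to translations, only three configurations remain. Given (7), the right side of (2) minus its left side equals

$$
\begin{aligned}
R_{001}&=c-a+2r(\eta b-1),\\
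R_{011}&=e^{iQ}\big[\omega^2c-b+2(a/\eta-1/\omega)/p\big],\\
R_{000}&=3\big[az_3+b/(\omega^2z_1)\big]-(\lambda+3U)c .
\end{aligned}\tag{8}
$$

In the full model $\eta=\omega$. In the constrained model $\eta=1$, $c=0$, and $R_{000}$ is absent. A decaying string therefore fails to be an eigenstate only at the corner of the quadrant. We will cancel these few residuals by interference.

### B. Mirror-symmetric strings

The antiunitary symmetry of the AHM [16] suggests the mirror map

$$
(z_1,z_2,z_3)\mapsto(1/\bar z_3,\,1/\bar z_2,\,1/\bar z_1).\tag{9}
$$

It sends $(a,b,\lambda)$ to $(\bar b/\omega,\bar a/\omega,\bar\lambda)$ and preserves a real $Q$. For real $U$ it exchanges the two equations (7) with each other's conjugates.

Strings that are their own mirror image are explicit. Choose $r$ with $0<|r|<1$, define $b$ by (6), and put

$$
W=\frac{2(1+\omega r)}{\omega b}+\frac1{\bar r}-r=r\Big[\frac1{|r|^2}-1+\frac{2(1-\bar\omega)}{b(1-b)}\Big].\tag{10}
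$$

For $|z_2|=1$, the second pair equation reads $U=W/z_2-2\,\mathrm{Re}[z_2(1+1/r)]$. Hence, if $W\ne0$, both pair equations are solved by

$$
z_2=\frac W{|W|},\quad z_3=\frac r{z_2},\quad z_1=\frac1{\bar z_3},\quad U=|W|-2\,\mathrm{Re}\Big[z_2\Big(1+\frac1r\Big)\Big].\tag{11}
$$

This string decays, and $a=\bar b/\omega$. With $\vartheta=\arg r$, $\chi=\arg(W/r)$ and $A=2(|r|+|r|^{-1})$,

$$
Q=\vartheta-\chi,\qquad\lambda=2\cos(\vartheta+\chi)+A\cos\chi .\tag{12}
$$

### C. Experimentally constrained model

We now prove Result 1. For a mirror-symmetric string, $R_{001}=0$ and $R_{011}=0$ are conjugate equations. Both reduce to

$$
\bar b/\omega=2r(b-1).\tag{13}
$$

We solve (13) along an arc of the ellipse $8\xi^2+d^2=1$. The arc starts at $(\xi,d)=(-\tfrac13,-\tfrac13)$, passes through $(-1/\sqrt8,0)$ and $(0,1)$, and ends at $(\tfrac14,1/\sqrt2)$. Let $\rho$ be the positive root of

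$$
f(T)=T^2-dT-2(1+2\xi),
$$

and define

$$
y=\sqrt{\rho^2-(1+\xi)^2},\quad v=\xi+iy,\quad b=1+v,\quad t=|v|^2=\tfrac12(\rho^2+d\rho)=1+2\xi+d\rho .
$$

Appendix A shows that $y>0$ except at the starting point. The number $N=\rho^2+2v^2=4\xi^2-d\rho+4i\xi y$ satisfies

$$
|N|^2=d^2\rho^2+8\xi^2(2t-d\rho)=\rho^2=|b|^2 .
$$

We may therefore set

$$
\omega=\frac{\bar b}N,\qquad r=\frac N{2v}=v+2\tau\bar v,\qquad\tau=|r|^2=\frac{\rho^2}{4t}=\frac{\rho}{2(\rho+d)} .\tag{14}
$$

Then $b(1+\omega r)=b+\rho^2/(2v)=1+r$, as (6) requires. Moreover $\bar b/\omega=N=2rv$, which is (13). Inserting $1-\bar\omega=-v(\bar b+2v)/\bar b$ into (10) and (11) gives

$$
W=\frac{rZ}{\rho^2},\qquad Z=3t+4\xi+1+2iy,\qquad U=\frac{|r|}{\rho^2|Z|}\Big(|Z|^2-8t\,\mathrm{Re}[Z(1+r)]\Big).\tag{15}
$$

Appendix A also shows that, away from the starting point, $\tau<1$ and the energy lies strictly inside (3). Every such point of the arc is thus a BIC.

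*All angles occur.* At the start, $b=N=2/3$ and $\omega=1$. At the end, $b=(5+i\sqrt{47})/4$ and $N=-\bar b$, so $\omega=-1$. By continuity $\cos\theta$ takes every value in $[-1,1)$. Complex conjugation supplies both signs of $\theta$.

*The interaction vanishes at one point.* The bracket in (15) changes sign along the arc:

| $(\xi,d)$ | $t$ | $r$ | $Z$ | bracket |
|---|---|---|---|---|
| $(-\frac13,\frac13)$ | $\frac23$ | $(-7+i\sqrt5)/12$ | $(5+2i\sqrt5)/3$ | $25/9$ |
| $(0,1)$ | $3$ | $i/\sqrt3$ | $10+2i\sqrt3$ | $-80$ |

Hence $U=0$ at an intermediate point.

To locate it, note that by (11) $U=0$ means $|r|\,|2/(\omega b^2)-1|=1$. With $s=\rho^2$, this is $|s(1-v)+4v^2|^2=4s^2t$. Combining it with $(s-2t)^2=s(1-8\xi^2)$ and $2\xi=s-t-1$ yields

$$
t=\frac{s(5s-6)}{2s+4},\qquad9s^3-34s^2+26s+4=0 .
$$

The positive roots are $s\approx1.307$ and $s\approx2.602$, and the first violates $\tau<1$. The second gives $b\approx0.810+1.395i$ and the values stated in Result 1. ∎

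*Remark.* If triple occupancy is removed but all phases are kept ($\eta=\omega$, $c=0$), there is a particularly simple BIC at $U=0$:

$$
\omega=\frac{11+3i\sqrt{15}}{16},\qquad z_1=6z_3=\frac{-\sqrt{15}+3i}{2},\qquad z_2=\frac{\sqrt{15}+i}{4},\qquad E=\frac{2\sqrt{15}}3<3 .
$$

Here $a=(1-i\sqrt{15})/4$ and $b=(7+i\sqrt{15})/8$. Equations (7) and $R_{001}=R_{011}=0$ follow by substitution.

### D. Full model near $\theta=2\pi/3$

For $\eta=\omega$, Eq. (6) turns the first two residuals into $R_{001}=c-c_1$ and $R_{011}=e^{iQ}\omega^2(c-c_2)$, where

$$
c_1=a+2b-2,\qquad c_2=\omega^{-2}(b+2a-2/\omega).
$$

Choose $c=(c_1+c_2)/2$ and let $u=e^{i\theta/2}$. Each residual is then proportional to one of

$$
C=u^3(c_1-c_2),\qquad D=u^3\Big[(\lambda+3U)c-3az_3-\frac{3b}{\omega^2z_1}\Big].\tag{16}
$$

The proportionality factors depend only on $\theta$ and $Q$. For real $\lambda$, the mirror map sends $(C,D)$ to $(-\bar C,\bar D)$.

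For a mirror-symmetric string, $C=0$ is solved by

$$
b=\tfrac13\big[(2-\omega^2)c+4-2/\omega\big],\qquad r=\frac{1-b}{\omega b-1},\qquad u^3c\in\mathbb R .
$$

What remains is the real equation $D=0$ for the real unknown $u^3c$.

At $\theta=2\pi/3$, put $c=3h-2$. Then $b=h(5+i\sqrt3)/2$, $a=-h(2+i\sqrt3)$, and

$$
r=\frac{7h^2+h-2+i\sqrt3\,(7h^2-h)}{2(7h^2+4h+1)},\qquad|r|^2=\frac{7h^2-5h+1}{7h^2+4h+1}.
$$

Using (10) and (11),

$$
-|W|D=\mathrm{Re}\Big\{\big[c\,(3W-4-4/\bar r+2r)-6ar\big]\bar W\Big\}=\frac{9P(h)}{7h^2(7h^2-5h+1)(7h^2+4h+1)},
$$

where

$$
P(h)=7h^5-72h^4+206h^3-136h^2+48h-8 .
$$

Since $P(3)=343$ and $P(4)=-72$, there is a root in $(3,4)$. It gives an exact bound state with $U\approx-3.1$ and $E\approx-5.1$.

To see that this state is embedded, take any $h\in[3,4]$. Then:

- $49/76\le|r|^2<1$, so $A<4.1$.
- $\frac{15}{16}\sqrt3\le\tan\vartheta<\sqrt3$, so $58^\circ<\vartheta<60^\circ$.
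- In the bracket of (10), $|r|^{-2}-1=9h/|1-b|^2$, and the last term is smaller in modulus by a factor of at most $2\sqrt3/(9h)<0.13$. So $W\neq0$ and $|\chi|<8^\circ$.

Equation (12) now gives

$$
0<\lambda<2\cos50^\circ+4.1<5.5<6\cos(68^\circ/3)<6\cos(Q/3).
$$

The sign change of $D$ and these strict inequalities persist for $\theta$ near $2\pi/3$. This proves Result 2. ∎

### E. Full model at small angles

Now let $\Phi$ be a decaying string with real $U$, $Q$ and $\lambda$ that differs from its mirror image $\Phi'$, and suppose $C\neq0$. The two strings have the same energy and quasimomentum. In the superposition

$$
\phi=\Phi/C+\Phi'/\bar C,\tag{17}
$$

the $C$ residuals cancel and the $D$ residuals add up to $2\,\mathrm{Re}(D/C)$. We must therefore find a solution of (7) with

$$
\mathrm{Im}\,\lambda=0,\qquad\mathrm{Re}(D/C)=0 .\tag{18}
$$

Write $\theta=\varepsilon^3$ and $z_j=ie^{i\delta_j}$. Introduce real parameters $\mu,\kappa\neq0$ through

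$$
U=(\mu-4)\theta,\qquad\delta_1+\delta_2+\delta_3=\varepsilon\kappa,\qquad\sigma=\frac{\mu}{2\kappa}.
$$

Appendix B constructs a solution of (7), analytic in $(\varepsilon,\mu,\sigma)$, for which

$$
\varepsilon^{-6}\,\mathrm{Im}\,\lambda=-6(1-\mu-2\sigma^3)+O(\varepsilon),\qquad\varepsilon^{-1}\,\mathrm{Re}\frac DC=\frac{\mu-2}{\sigma}+O(\varepsilon).\tag{19}
$$

Both left sides extend analytically to $\varepsilon=0$. There they vanish at $\mu=2$, $\sigma=-2^{-1/3}$, and their Jacobian with respect to $(\mu,\sigma)$ is nonzero. The implicit function theorem therefore solves (18) for all small $\varepsilon$, with $\kappa=-2^{1/3}+O(\varepsilon)$.

By Appendix B,

$$
\ln|z_1|=-3\sigma\varepsilon^2+O(\varepsilon^3)>0,\qquad\ln|z_3|=\sigma\varepsilon^2+O(\varepsilon^3)<0,
$$

so both strings decay. They are distinct exponentials, since $\delta_1\simeq-\varepsilon\kappa$ while $\delta_1'=\bar\delta_3\simeq\varepsilon\kappa$. Thus $\phi\neq0$. Finally, $Q=-\pi/2+\varepsilon\kappa$ and $\lambda=-2\varepsilon\kappa+O(\varepsilon^3)$. This gives (4), and $|E|<3$ for small $\theta$.

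It remains to find the velocity. The operator $V=i[H,(x_1+x_2+x_3)/3]$ is bounded. For $m,l\ge2$ it multiplies $\Phi$ by $\frac23\sum_j\cos\delta_j=2+O(\varepsilon^2)$, and likewise for $\Phi'$.

Summing geometric series shows that each string has a squared norm of order $\varepsilon^{-4}$. The strips $m\le1$ and $l\le1$ contribute only $O(\varepsilon^{-2})$. The overlap of the two strings is also $O(\varepsilon^{-2})$, because their wave numbers in both $m$ and $l$ differ at order $\varepsilon$. Hence

$$
\|(V-2)\phi\|=O(\varepsilon)\,\|\phi\|,
$$

which completes the proof of Result 3. ∎

## V. Summary and Outlook

Exact BICs of the anyon-Hubbard model are not restricted to two particles. Three anyons can remain bound indefinitely at an energy that allows their complete breakup. In the model describing present experiments, this happens at every nonzero angle for a tuned interaction, and at $\theta_*$ without any interaction. In the full model it happens at arbitrarily weak coupling, with a speed that approaches $2J$. Like their two-body counterpart, the states we construct occur at particular values of $Q$.

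Two cases remain open for the full model. We have not covered all angles, and we have not computed the sizes of the intervals in Results 2 and 3. We have also not decided whether a three-body BIC exists at exactly $U=0$, so our results do not contradict the numerical identification of resonances there in Ref. [7]. For four or more particles, the residuals occupy infinite sets of configurations, and canceling them would require a further idea.

## Appendix A: Bounds along the arc

We exclude the starting point. Since $1+2\xi>0$, a number $T\ge0$ satisfies $T<\rho$ exactly when $f(T)<0$.

**Positivity of $y$.** We have $f(1+\xi)=-(1+2\xi-\xi^2)-d(1+\xi)$, and $1+2\xi-\xi^2>0$ on the arc. This is negative for $d\ge0$. For $d<0$ we have $\xi<-1/3$, and it is negative because

$$
(1+2\xi-\xi^2)^2-d^2(1+\xi)^2=\xi(3\xi+1)(3\xi^2+3\xi+2)>0 .
$$

**The part $d<0$.** Here $f(-2d)=-4(3\xi+1)(4\xi-1)<0$. So $\rho>-2d$, which gives $1/2<\tau<1$ and $4<A<3\sqrt2$. By (14), $\cos\vartheta=\xi(1+2\tau)/\sqrt\tau<-2\sqrt2/3$. Equation (12) then gives

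$$
\lambda^2\le|A+2e^{i\vartheta}|^2=A^2+4+4A\cos\vartheta<6 .
$$

Thus $|E|<3$.

**The part $d\ge0$.** Here $f(9d/5)=-\frac2{25}(144\xi^2+50\xi+7)<0$. So $9/28<\tau\le1/2$ and $A<14/3$. Equation (14) gives $0<\vartheta\le\pi$. Since $\mathrm{Re}\,Z\ge4+10\xi>0$, we also have $0<\chi<\pi/2$.

It follows that $\lambda>-2$, so it remains to show $\lambda<6\cos(Q/3)$. Put $k=\vartheta+\chi$, so that $|Q|\le k$.

If $k\ge\pi$, then $\cos k\le-\cos\chi$, and $\lambda\le(A-2)\cos\chi<3$.

If $k<\pi$, it suffices to show

$$
A\cos\chi<g(k)\equiv6\cos(k/3)-2\cos k .
$$

The function $g$ is concave in the variable $\cos(k/3)$, and $g(\pi)=5$, $g(\pi/2)=3\sqrt3$, $g(56^\circ)>4.54$. There are two cases.

- For $\xi\le0$ we have $k>\pi/2$, so $g(k)\ge5>A$.
- For $0<\xi\le1/4$ we have $\cos\vartheta\le3/4$, so $\vartheta>41^\circ$. Also $\rho<5/2$, so $1\le t\le4$, and
$$
\tan\chi\ge\frac{2\sqrt{t-1/16}}{3t+2}>0.27>\tan15^\circ .
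$$
By concavity of the numerator, the middle inequality need only be checked at $t=1$ and $t=4$. Hence $k>56^\circ$, and $A\cos\chi<\frac{14}3\cos15^\circ<4.51<g(k)$.

## Appendix B: Small-angle expansion

Consider a pair of consecutive $\delta$'s with sum $n$ and difference $\Delta$ (second minus first). Its pair equation (7) is exactly

$$
U=-\frac4{\sin(n/2)}\Big[\cos\frac\Delta2\,\sin\frac\theta2\,\sin\Big(n+\frac\theta2\Big)+i\sin\frac\Delta2\,\sin^2\frac{n+\theta}2\Big].\tag{B1}
$$

Its amplitude $a$ or $b$, multiplied by $u$, equals $\sin(n/2)/\sin[(n+\theta)/2]$.

Introduce complex unknowns $\nu$ and $w$ by

$$
\delta_1=-\varepsilon\kappa+\varepsilon^2(2\nu+w),\qquad\delta_2=\varepsilon\kappa-\varepsilon^2(\nu+w),\qquad\delta_3=\varepsilon\kappa-\varepsilon^2\nu .
$$

After division by $\theta$, the two equations (B1) are analytic at $\varepsilon=0$ for $\nu,\kappa\ne0$. They read

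$$
\begin{aligned}
\mu&=-2\varepsilon/\nu-i\,[2\kappa-\varepsilon(3\nu+2w)]\,(\nu+2\varepsilon)+O(\varepsilon^2),\\
\mu&=-iw\,[2\kappa-\varepsilon(2\nu+w)]+O(\varepsilon^2).
\end{aligned}
$$

At $\varepsilon=0$ their solution is $\nu=w=i\sigma$, and the Jacobian in $(\nu,w)$ is $-2i\kappa$ times the identity. There is therefore an analytic solution

$$
\nu=i\sigma+\varepsilon\Big(\frac1{\kappa\sigma}-\frac{5\sigma^2}{2\kappa}-2\Big)+O(\varepsilon^2),\qquad w=i\sigma-\varepsilon\,\frac{3\sigma^2}{2\kappa}+O(\varepsilon^2).\tag{B2}
$$

**Energy.** The identity $\lambda+2\cos Q=-8\prod_{i<j}\sin[(\delta_i+\delta_j)/2]$ gives

$$
\lambda+2\cos Q=-\varepsilon^5\,\nu(\nu+w)\,[2\kappa-\varepsilon(2\nu+w)]+O(\varepsilon^7).
$$

By (B2), the product multiplying $-\varepsilon^5$ equals $-4\kappa\sigma^2+6i\varepsilon(1-\mu-2\sigma^3)+O(\varepsilon^2)$. This proves the first relation in (19).

**Corner.** Put $\alpha=ua$ and $\beta=ub$. Then

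$$
\alpha=1-\frac\varepsilon{\nu+\varepsilon}+O(\varepsilon^3),\qquad\beta=1-\frac{\varepsilon^2}{2\kappa}+O(\varepsilon^3).
$$

Up to $O(\varepsilon^3)$, we have $u^3c_1=\alpha+2\beta-2$ and $u^3c_2=\beta+2\alpha-2$. Hence

$$
C=\beta-\alpha+O(\varepsilon^3)=\frac\varepsilon{i\sigma}\Big[1+i\varepsilon\Big(\frac1{\kappa\sigma^2}-\frac{3\sigma}\kappa-\frac1\sigma\Big)+O(\varepsilon^2)\Big].
$$

Next, $\lambda+3U=-2\varepsilon\kappa+O(\varepsilon^3)$ and $u^3c=1+\frac32(\alpha-1)+O(\varepsilon^2)$. Up to $O(\varepsilon^3)$,

$$
u^3\Big[az_3+\frac b{\omega^2z_1}\Big]=i\big(\alpha e^{i\delta_3}-\beta e^{-i\delta_1}\big)=-iC-(\delta_1+\delta_3)-\varepsilon\kappa(\alpha-1).
$$

The terms in $\alpha-1$ cancel in (16), leaving

$$
D=3iC-2\varepsilon\kappa+6i\sigma\varepsilon^2+O(\varepsilon^3).
$$

Therefore

$$
\frac DC=3i-2i\kappa\sigma\Big[1-i\varepsilon\Big(\frac1{\kappa\sigma^2}-\frac1\sigma\Big)\Big]+O(\varepsilon^2).
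$$

Its real part is $\varepsilon(\mu-2)/\sigma+O(\varepsilon^2)$, which is the second relation in (19).

## References

[1] T. Keilmann, S. Lanzmich, I. McCulloch, and M. Roncaglia, Nat. Commun. **2**, 361 (2011).

[2] S. Greschner and L. Santos, Phys. Rev. Lett. **115**, 053002 (2015).

[3] L. Cardarelli, S. Greschner, and L. Santos, Phys. Rev. A **94**, 023615 (2016).

[4] J. Kwan *et al.*, Science **386**, 1055 (2024).

[5] B. Bakkali-Hassani *et al.*, arXiv:2602.20421.

[6] W. Zhang, S. Greschner, E. Fan, T. C. Scott, and Y. Zhang, Phys. Rev. A **95**, 053614 (2017).

[7] I. Tesfaye *et al.*, *Few-body bound states in the anyon-Hubbard model*, arXiv:2609.09125.

[8] M. Bonkhoff *et al.*, *Symmetry and integrability in the anyon-Hubbard model*, arXiv:2605.28956.

[9] T. C. Choy and F. D. M. Haldane, Phys. Lett. A **90**, 83 (1982).

[10] P. N. Bibikov, arXiv:1506.01554.

[11] J. M. Zhang, D. Braak, and M. Kollar, Phys. Rev. Lett. **109**, 116405 (2012).

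[12] S. Sugimoto, Y. Ashida, and M. Ueda, arXiv:2307.05456.

[13] B. Huang, Y. Ke, H. Zhong, Y. S. Kivshar, and C. Lee, Phys. Rev. Lett. **133**, 140202 (2024).

[14] L. Happ, arXiv:2601.11188.

[15] P. Kuchment and B. Vainberg, arXiv:math-ph/0511084.

[16] F. Lange, S. Ejima, and H. Fehske, Phys. Rev. Lett. **118**, 120401 (2017).
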